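\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[From Bogoliubov--de Gennes to Ginzburg--Landau: a short proof]{From Bogoliubov--de Gennes to Ginzburg--Landau:\\ A Short Proof in the Non-Magnetic Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank, Hainzl and Ou Yang showed that, near the critical temperature and without external fields, small solutions of the Bogoliubov--de Gennes equation give approximate solutions of the Ginzburg--Landau equation, and conversely. We give a short, self-contained proof of both statements, with relative error $h$ in place of $h^{1/6}$. The main observation is that small solutions have two derivatives in the center of mass variable, uniformly in $h$. Both directions then follow from one Taylor expansion in momentum space and the Fredholm alternative. No momentum cut-off is needed.
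\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Superconductivity has a macroscopic description, due to Ginzburg and Landau (GL) \cite{GL}, and a microscopic one, due to Bardeen, Cooper and Schrieffer (BCS) \cite{BCS}. Gor'kov \cite{Gorkov} argued that the former emerges from the latter near the critical temperature. For minimal energies and minimizers this was proved by Frank, Hainzl, Seiringer and Solovej \cite{FHSS}. Magnetic fields with nonzero flux are treated in \cite{FHL,DHM1,DHM2}.

General critical points of the BCS functional, that is, solutions of the Bogoliubov--de Gennes (BdG) equation, were first considered in this limit by Frank, Hainzl and Ou Yang \cite{FHO}. They relate solutions $\alpha$ of the BdG equation to solutions $\psi$ of the GL equation through
\[
\alpha(x,y)\approx h\,\psi(h(x+y)/2)\,\alpha_*(x-y),
\]
where $h^2$ measures the distance to the critical temperature. Their argument, the only one we know of, is a Lyapunov--Schmidt reduction with an $h$-dependent momentum cut-off, combined with semiclassical estimates at $H^1$ regularity. Here we prove their two theorems by a more direct route.

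\subsection{The Bogoliubov--de Gennes equation}
Let $1\le d\le3$. An operator on $L^2(\R^d)$ is called \emph{periodic} if it commutes with the translations in $h^{-1}\Z^d$. A \emph{state} is a pair $(\gamma,\alpha)$ of periodic operators with
\begin{equation}\label{state}
\gamma=\gamma^*,\qquad \overline\alpha=\alpha^*,\qquad
0\le\begin{pmatrix}\gamma&\alpha\\ \overline\alpha&1-\overline\gamma\end{pmatrix}\le1 .
\end{equation}
The bar conjugates the integral kernel, so the second condition says that $\alpha$ is \emph{symmetric}: $\alpha(x,y)=\alpha(y,x)$. Put $\fh=-\Delta-\mu$, and write $V\alpha$ for the kernel $V(x-y)\alpha(x,y)$. At temperature $T=1/\beta$, the BdG equation for a symmetric periodic $\alpha$ is
\begin{equation}\label{BdG}
\alpha=F(\alpha):=-\frac12\Big[\tanh\frac{\beta H(-2V\alpha)}2\Big]_{12},
\qquad H(\sigma):=\begin{pmatrix}\fh&\sigma\\ \overline\sigma&-\fh\end{pmatrix}.
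\end{equation}

\subsection{The Ginzburg--Landau equation}
For a complex function $\psi$ on $\T^d=\R^d/\Z^d$, the GL equation is
\begin{equation}\label{GLeq}
\GL(\psi):=(-\nabla\cdot\Lambda_0\nabla-\Lambda_2D)\psi+\Lambda_3|\psi|^2\psi=0 .
\end{equation}
The coefficients are given in Subsection \ref{sec:conv}.

\subsection{Assumptions}
As in \cite{FHO}, we suppose:
\begin{enumerate}
\item[(A1)] $\mu\in\R$.
\item[(A2)] $V$ is even and nonnegative, $V\in L^1\cap L^\infty(\R^d)$, and $|x|^2V\in L^\infty(\R^d)$.
\end{enumerate}
Let $L^2_{\rm symm}$ be the space of even functions in $L^2(\R^d)$. The critical temperature $T_c=1/\beta_c$ is such that $\fh/\tanh(\fh/2T)-V$ has negative spectrum in $L^2_{\rm symm}$ for $T<T_c$, while
\begin{equation}\label{Tc}
\frac{\fh}{\tanh(\fh/2T_c)}-V\ge0 .
\end{equation}
We require \eqref{Tc} on all of $L^2(\R^d)$; see Remark (b) below. The remaining assumptions are:
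\begin{enumerate}
\item[(A3)] $T_c>0$.
\item[(A4)] In $L^2_{\rm symm}$, the kernel of the operator in \eqref{Tc} is spanned by a single function $\alpha_*$, which we take to be real.
\item[(A5)] $\beta=\beta_c(1+Dh^2)$ with a fixed $D>0$.
\end{enumerate}

\subsection{Main results}
We expand periodic kernels in the center of mass variable and set
\[
\sigma(x,y)=\sum_{q\in2\pi\Z^d}e^{ihq\cdot(x+y)/2}\sigma_q(x-y),\qquad
\|\sigma\|_{\cH^s}^2:=\sum_q\jb q^{2s}\|\sigma_q\|_{L^2(\R^d)}^2,
\]
where $\jb q=(1+q^2)^{1/2}$. For $s=0$ and $s=1$ these are the norms $\mathcal L^2_h$ and $\cH^1_h$ of \cite{FHO}. The kernel $\psi(h(x+y)/2)\,a(x-y)$ is denoted by $\psi\otimes a$.

\begin{thm}\label{thm1}
Assume (A1)--(A5) and fix $M>0$. If $h$ is sufficiently small and $\alpha$ solves \eqref{BdG} with $\|\alpha\|_{\cH^1}\le Mh$, then $\alpha=h\,\psi\otimes\alpha_*+\xi$, where
\[
\|\psi\|_{H^2(\T^d)}\lesssim\|\psi\|_{L^2(\T^d)}\lesssim1,\qquad
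\|\xi\|_{\cH^1}\lesssim h^2\|\psi\|_{L^2(\T^d)}
\]
and
\[
\|\GL(\psi)\|_{H^{-1}(\T^d)}\lesssim h\,\|\psi\|_{L^2(\T^d)} .
\]
\end{thm}

\begin{thm}\label{thm2}
Assume (A1)--(A5) and let $\psi\in H^1(\T^d)$ solve \eqref{GLeq}. If $h$ is sufficiently small, there is a state $(\gamma_\psi,\alpha_\psi)$ with
\[
\|\alpha_\psi-h\,\psi\otimes\alpha_*\|_{\cH^1}\lesssim h^2\|\psi\|_{L^2(\T^d)},\qquad
\|\alpha_\psi-F(\alpha_\psi)\|_{\cH^0}\lesssim h^4\|\psi\|_{L^2(\T^d)} .
\]
\end{thm}

\subsection{Discussion of the result}
(a) These are Theorems 1.1 and 1.2 of \cite{FHO}, with $h^{7/6}$, $h^{1/6}$, $h^{19/6}$ improved to $h^2$, $h$, $h^4$, and with an $H^2$ bound on $\psi$ instead of an $H^1$ bound. Two points in the formulation of \cite{FHO} need attention.

\smallskip
(b) Inequality \eqref{Tc} is displayed in \cite{FHO} without naming the space, in a paragraph that otherwise concerns even functions. The proof there needs it on all of $L^2(\R^d)$. Indeed, in \cite[Sec.~4.2]{FHO} a spectral gap above $\alpha_*$ is applied to functions $e^{\pm ik\cdot r/2}\varphi(r)$, which are not even. We use less than this, since we allow odd zero modes. Roos \cite{Roos} pointed out, in a related setting, that positivity on odd functions is a condition on $V$. It cannot be dropped: we show in Appendix \ref{app} that Theorem \ref{thm1}, also with the exponents of \cite{FHO}, is false if \eqref{Tc} is known only on $L^2_{\rm symm}$. The appendix is not used in the proofs.

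\smallskip
(c) In \cite{FHO}, the function $t_*$ below carries an extra factor $(2\pi)^{-d/2}$, and $\Lambda_3$ has $1/16$ in place of $1/8$. This is a slip in normalization. One can check our values on translation invariant kernels $a(x-y)$, for which \eqref{BdG} reads
\[
\hat a=\frac{\tanh(\beta E/2)}E\,\widehat{Va},\qquad E^2=(p^2-\mu)^2+4|\widehat{Va}|^2 .
\]
Inserting $a\approx h\psi\alpha_*$ with constant $\psi\neq0$ and testing with $V\alpha_*$ gives $\Lambda_3|\psi|^2=\Lambda_2D$ with the coefficients below. Equivalently, both theorems hold with the coefficients printed in \cite{FHO} if $\psi\otimes\alpha_*$ is replaced by $2^{-1/2}(2\pi)^{-d/2}\psi\otimes\alpha_*$.

\subsection{Conventions}\label{sec:conv}
Implicit constants, and the threshold for $h$, depend only on $d,\mu,V,D,M$ and the normalization of $\alpha_*$. We write $\hat a(p)=\int a(r)e^{-ip\cdot r}dr$, and $\psi_q$ for the Fourier coefficients of a function on $\T^d$. An unlabeled norm is the norm of $L^2(\R^d)$ or the operator norm. Let
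\[
t_*:=2\widehat{V\alpha_*},\qquad \rho(z):=\tanh(z/2),\qquad g_1(z):=-\Big(\frac{\rho(z)}z\Big)',\qquad g_2(z):=-\frac{\rho''(z)}z .
\]
The functions $g_1,g_2$ are those of \cite{FHSS,FHO}. With $z=\beta_c(p^2-\mu)$, put
\[
\lambda_0(p)_{ij}:=\frac{\beta_c^2}4\big(\delta_{ij}g_1(z)+2\beta_cp_ip_jg_2(z)\big),\quad
\lambda_2(p):=\frac{\beta_c}{2\cosh^2(z/2)},\quad
\lambda_3(p):=\frac{\beta_c^2\,g_1(z)}{2(p^2-\mu)} .
\]
These functions are bounded and even, and $\lambda_2,\lambda_3>0$. The GL coefficients are
\begin{equation}\label{Lambda}
\Lambda_j:=\frac14\int t_*^2\,\lambda_j\,\frac{dp}{(2\pi)^d}\quad(j=0,2),\qquad
\Lambda_3:=\frac14\int t_*^4\,\lambda_3\,\frac{dp}{(2\pi)^d} .
\end{equation}
By (A2), $V\alpha_*\in L^1$ and $(1+|x|)V\alpha_*\in L^2$. Hence $t_*$, which is real and even, lies in $L^\infty\cap H^1(\R^d)$.

\subsection{Outline of the proof}
The linear part of \eqref{BdG} is diagonal in $q$. At total momentum $k=hq$ its inverse is $O(1+k^{-2})$ (Lemma \ref{lem:gap}). The nonlinear part is cubic in the $\cH^1$ norm, even after multiplication by $1+k^2$ (Lemma \ref{lem:N}). Together these facts bound every small solution in $\cH^2$, which removes the low regularity problem of \cite{FHO}. A Taylor expansion (Proposition \ref{prop}) then gives, for $\alpha=h\psi\otimes\alpha_*+\xi$,
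\[
\alpha-F(\alpha)=A\xi+h^3\cE[\psi]+O(h^4).
\]
Here $A$ is a fixed Fredholm operator in the relative variable, and $\cE[\psi]$ lies in its range exactly when $\GL(\psi)=0$. Theorem \ref{thm1} follows by testing with the cokernel of $A$, and Theorem \ref{thm2} by solving for $\xi$. We need no cut-off, no inverses of compressed operators, no Schatten norms other than the Hilbert--Schmidt norm, and no Green's function bounds in position space.

Several ingredients are borrowed. The expansion in Matsubara frequencies and the comparison of total momentum $k$ with two shifted copies of total momentum $0$ come from \cite{FHL,FH} and are also used in \cite{FHO}. Our variant keeps the defect in this comparison. The need for a corrector in Theorem \ref{thm2}, and the choice of a Gibbs state there, are from \cite{FHO}. Deriving an amplitude equation as a solvability condition is classical; see \cite{PS,DU} for rigorous stationary amplitude equations in other problems. Estimating a multilinear expression by taking moduli of Fourier coefficients is a standard device in dispersive equations.

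\section{Preliminary material}

\subsection{Periodic operators}
A periodic kernel defines the operator
\[
\sigma=\sum_qe^{ihq\cdot x/2}\,\hat\sigma_q(-i\nabla)\,e^{ihq\cdot x/2}.
\]
Its $q$-th term takes momentum $p-hq/2$ to momentum $p+hq/2$ with amplitude $\hat\sigma_q(p)$. It is symmetric if and only if every $\sigma_q$ is even. In the Floquet decomposition, $\sigma$ is a family of matrices $\sigma(\theta)$ indexed by the momenta in $\theta+2\pi h\Z^d$, and
\[
\|\sigma\|_{\cH^0}^2=(2\pi)^{-d}\int_{[0,2\pi h]^d}\|\sigma(\theta)\|_{\rm HS}^2\,d\theta .
\]
So for $\sigma\in\cH^0$ almost every fiber is bounded. We read $H(\sigma)$ and all operator identities fiberwise. For bounded periodic $B,B'$ we have $\|B\sigma B'\|_{\cH^0}\le\|B\|\,\|\sigma\|_{\cH^0}\|B'\|$.

Since $V\in L^2\cap L^\infty$ and $d\le3$,
\begin{equation}\label{Va}
\|\widehat{Va}\|_{L^2}+\|\widehat{Va}\|_{L^\infty}\lesssim\|a\|,
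\qquad\text{and hence}\qquad
\|V\alpha\|\lesssim\sum_q\|\alpha_q\|\lesssim\|\alpha\|_{\cH^2}.
\end{equation}
We shall also use the interpolation inequality
\begin{equation}\label{interp}
\|\sigma\|_{\cH^1}^2\le\|\sigma\|_{\cH^0}\|\sigma\|_{\cH^2}.
\end{equation}

\subsection{The resolvent expansion}
For $n\in\Z$ let $\omega_n=\pi(2n+1)T$ and $G_n(p)=(p^2-\mu-i\omega_n)^{-1}$. We write $G_n$ also for the operator $(\fh-i\omega_n)^{-1}$. For $\beta\in[\beta_c,2\beta_c]$,
\begin{equation}\label{G}
|G_n(p)|\lesssim(\jb n+p^2)^{-1},\qquad |\partial G_n(p)|\lesssim\jb n^{-1}
\end{equation}
for every fixed derivative $\partial$, of any order, in $(p,\beta)$. Indeed, $\partial G_n$ is $G_n$ times a polynomial in the bounded quantities $T$, $G_n$, $pG_n$ and $\omega_nG_n$.

Let $\alpha\in\cH^0$ be symmetric, $\sigma=2V\alpha$, and $R=(H(\sigma)-i\omega_n)^{-1}$. Conjugation by $\operatorname{diag}(1,-1)$ turns $H(-\sigma)$ into $H(\sigma)$. Moreover $\rho(\beta E)=2T\sum_n(E-i\omega_n)^{-1}$, with the terms $\pm\omega_n$ summed together. Therefore $F(\alpha)=T\sum_nR_{12}$. Since $(H(0)-i\omega_n)^{-1}=\operatorname{diag}(G_n,-G_n^*)$, the resolvent identity gives, with $\widetilde G_n:=-R_{22}$,
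\[
R_{12}=G_n\sigma\widetilde G_n,\qquad \widetilde G_n=G_n^*-G_n^*\sigma^*R_{12}.
\]
Consequently $F(\alpha)=K_\beta V\alpha-N(\alpha)$, where
\begin{equation}\label{KN}
K_\beta w:=2T\sum_nG_nwG_n^*,\qquad
N(\alpha):=T\sum_nG_n\,\sigma G_n^*\sigma^*G_n\sigma\,\widetilde G_n .
\end{equation}
The bound $\|R\|\le|\omega_n|^{-1}$ and the resolvent identity also give
\begin{equation}\label{Gtilde}
\|\widetilde G_n\|\lesssim\jb n^{-1},\qquad\|\widetilde G_n-G_n^*\|\lesssim\jb n^{-2}\|\sigma\|,
\end{equation}
and, for symmetric $\alpha,\alpha'\in\cH^0$,
\begin{equation}\label{Lip}
\|F(\alpha)-F(\alpha')\|_{\cH^0}\lesssim\sum_n\jb n^{-2}\|\alpha-\alpha'\|_{\cH^0}\lesssim\|\alpha-\alpha'\|_{\cH^0}.
\end{equation}

Finally, with $U=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ we have $U\overline{H(\sigma)}U^*=-H(\sigma)$. Thus the operator
\begin{equation}\label{Gibbs}
\Gamma=\big(1+e^{\beta H(-2V\alpha)}\big)^{-1}
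\end{equation}
satisfies $U\overline\Gamma U^*=1-\Gamma$. This means that $(\Gamma_{11},\Gamma_{12})$ is a state. In particular, $F(\alpha)=\Gamma_{12}$ is symmetric.

\section{Linear analysis}

\subsection{The symbol of $K_\beta$}
By \eqref{KN}, $(K_\beta w)_q=K_\beta(hq)w_q$, where $K_\beta(k)$ is the Fourier multiplier with symbol
\begin{equation}\label{f}
f_\beta(p,k):=2T\sum_nG_n(p+\tfrac k2)\overline{G_n(p-\tfrac k2)}
=\frac{\rho(\beta(E+p\cdot k))+\rho(\beta(E-p\cdot k))}{2E}
\end{equation}
and $E=p^2+k^2/4-\mu$. This function is positive, even in $p$ and in $k$, and at most $1/|E|$. By \eqref{G}, it is bounded together with all its derivatives in $(p,k,\beta)$. Differentiating the closed form at $(k,\beta)=(0,\beta_c)$ gives $\nabla_kf=0$, $\nabla_k^2f=-2\lambda_0$ and $\beta_c\partial_\beta f=\lambda_2$. Taylor's theorem therefore yields, uniformly in $p$,
\begin{equation}\label{Taylor}
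f_{\beta_c}(p,0)-f_\beta(p,hq)=h^2\big(q\cdot\lambda_0(p)q-D\lambda_2(p)\big)+O(h^3\jb q^3),
\end{equation}
as well as
\begin{equation}\label{Kdiff}
\|K_\beta(k)-K_{\beta_c}(k)\|\lesssim h^2,\qquad
\|K_\beta(hq)-K_{\beta_c}(0)\|\lesssim\min\{h\jb q,h^2\jb q^2\}.
\end{equation}
Differentiating the identity $\rho(\beta_cE)/E=2T_c\sum_n(E^2+\omega_n^2)^{-1}$ in $E$, we also find
\begin{equation}\label{l3}
\lambda_3(p)=2T_c\sum_n|G_n(p)|^4\qquad\text{at }\beta=\beta_c .
\end{equation}

\subsection{Inverting the linearized equation}
In this subsection $\beta=\beta_c$, and we omit the subscript. Note that $K(0)^{-1}-V$ is the operator in \eqref{Tc}. In $L^2_{\rm symm}$ we define
\[
A:=1-K(0)V,\qquad Y:=\{V\alpha_*\}^\perp .
\]
On symmetric kernels, $A$ acts by $(A\xi)_q=A\xi_q$.

\begin{lemma}\label{lem:A}
We have $L^2_{\rm symm}=\C\alpha_*\oplus Y$ and $A\alpha_*=0$. Moreover, $A$ maps $Y$ isomorphically onto itself.
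\end{lemma}

\begin{proof}
The sum is direct because $\langle V\alpha_*,\alpha_*\rangle=\langle\alpha_*,K(0)^{-1}\alpha_*\rangle>0$. The operator $K(0)V$ is compact, since $f(\cdot,0)$ and $V$ are in $L^2$. By (A4), $\ker A=\C\alpha_*$, and $A^*V\alpha_*=VA\alpha_*=0$. By the Fredholm alternative, the range of $A$ is $Y$.
\end{proof}

\begin{lemma}\label{lem:gap}
For all $k\in\R^d$ and $a\in L^2(\R^d)$,
\[
\min\{1,k^2\}\,\|a\|\lesssim\|(1-K(k)V)a\| .
\]
Moreover, $\Lambda_0$ is positive definite.
\end{lemma}

\begin{proof}
Let $B(k)=V^{1/2}K(k)V^{1/2}$ on $L^2(\R^d)$. By \eqref{Tc}, $B(0)\le1$. We claim that
\begin{equation}\label{B}
1-B(k)\gtrsim\min\{1,k^2\}.
\end{equation}
The identity $2\operatorname{Re}z\overline{z'}=|z|^2+|z'|^2-|z-z'|^2$ and \eqref{f} give
\[
f(p,k)=\tfrac12f(p+\tfrac k2,0)+\tfrac12f(p-\tfrac k2,0)-T_c\sum_n\big|G_n(p+\tfrac k2)-G_n(p-\tfrac k2)\big|^2 .
\]
The first two terms contribute $\frac12e^{\mp ik\cdot r/2}B(0)e^{\pm ik\cdot r/2}\le\frac12$ to $B(k)$. Let $\|u\|=1$ and $w=(2\pi)^{-d/2}\widehat{V^{1/2}u}$. By (A2), $\|w\|_{L^2}+\|w\|_{L^\infty}\lesssim1$. Keeping only the term $n=0$ of the sum, we obtain
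\begin{equation}\label{defect}
1-\langle u,B(k)u\rangle\ge4T_c\int(p\cdot k)^2\,\big|G_0(p+\tfrac k2)G_0(p-\tfrac k2)\big|^2|w(p)|^2\,dp .
\end{equation}
To prove \eqref{B} we may assume that $k\ne0$ and $\langle u,B(k)u\rangle=\int f(p,k)|w|^2dp\ge\frac12$. As $f$ is bounded and tends to zero when $|p|+|k|\to\infty$, there are $L,c>0$, independent of $u$ and $k$, such that
\[
|k|\le L\qquad\text{and}\qquad\int_{|p|\le L}|w|^2dp\ge c .
\]
Since $w$ is bounded, the slab $|p\cdot k|\le\varepsilon|k|$ contributes at most $c/2$ to this integral, for a small fixed $\varepsilon>0$. On the rest of the ball, the weight in \eqref{defect} is $\gtrsim k^2$. This proves \eqref{B}.

If $y=(1-K(k)V)a$, then $(1-B(k))V^{1/2}a=V^{1/2}y$. Hence $\min\{1,k^2\}\|V^{1/2}a\|\lesssim\|y\|$, and the first assertion follows from $a=y+K(k)Va$. For the second, apply \eqref{B} to $u=V^{1/2}\alpha_*$. Since $B(0)u=u$, for small $k$ we get
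\[
k^2\lesssim\langle u,(B(0)-B(k))u\rangle=k\cdot\Lambda_0k+O(|k|^3).\qedhere
\]
\end{proof}

\section{Nonlinear analysis}

\subsection{A cubic bound}
For nonnegative sequences $c_1,c_2,c_3$ on $2\pi\Z^d$,
\begin{equation}\label{conv}
\Big\|\sum_{q_1-q_2+q_3=q}c_1(q_1)c_2(q_2)c_3(q_3)\Big\|_{\ell^2_q}\lesssim\prod_{j=1}^3\|\jb q\,c_j\|_{\ell^2}.
\end{equation}
Indeed, the left side is $\|u_1\overline{u_2}u_3\|_{L^2(\T^d)}$ with $u_j=\sum_qc_j(q)e^{iq\cdot X}$, and $H^1(\T^d)\subset L^6(\T^d)$.

Let $\sigma^j=2V\alpha^j$ for $j=1,2,3$, and let $\Pi=\sigma^1G_n^*(\sigma^2)^*G_n\sigma^3$. Following the momentum through the product, we find
\begin{equation}\label{product}
\hat\Pi_q(p)=\sum_{q_1-q_2+q_3=q}\hat\sigma^1_{q_1}\big(\tfrac{p_0+p_1}2\big)\,\overline{G_n(p_1)}\;
\overline{\hat\sigma^2_{q_2}\big(\tfrac{p_1+p_2}2\big)}\,G_n(p_2)\,\hat\sigma^3_{q_3}\big(\tfrac{p_2+p_3}2\big),
\end{equation}
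where $p_0=p+hq/2$, $p_1=p_0-hq_1$, $p_2=p_1+hq_2$ and $p_3=p_2-hq_3=p-hq/2$. In each summand we bound the first factor in $L^2(dp)$ and the others in $L^\infty$. Then \eqref{Va}, \eqref{G} and \eqref{conv} give
\begin{equation}\label{tri}
\|\Pi\|_{\cH^0}\lesssim\jb n^{-2}\|\alpha^1\|_{\cH^1}\|\alpha^2\|_{\cH^1}\|\alpha^3\|_{\cH^1}.
\end{equation}

\begin{lemma}\label{lem:N}
For symmetric $\alpha\in\cH^1$,
\[
\Big(\sum_q(1+h^2q^2)^2\|N(\alpha)_q\|^2\Big)^{1/2}\lesssim\|\alpha\|_{\cH^1}^3 .
\]
\end{lemma}

\begin{proof}
By \eqref{G}, $\|(1-\Delta)G_n\|\lesssim1$. So \eqref{KN}, \eqref{Gtilde} and \eqref{tri} give
\[
\|(1-\Delta)N(\alpha)\|_{\cH^0}\lesssim\sum_n\jb n^{-3}\|\alpha\|_{\cH^1}^3\lesssim\|\alpha\|_{\cH^1}^3 .
\]
The factor $1-\Delta$ multiplies $\widehat{N(\alpha)_q}(p)$ by $1+|p+hq/2|^2$. This Fourier transform is even in $p$, because $N(\alpha)=K_\beta V\alpha-F(\alpha)$ is symmetric. We may therefore replace $(1+|p+hq/2|^2)^2$ by its average over $\pm p$, which is at least $(1+h^2q^2/4)^2$.
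\end{proof}

\subsection{The two-scale expansion}
For $\psi\in H^2(\T^d)$ we define a symmetric kernel $\cE[\psi]$ by
\begin{equation}\label{E}
\widehat{\cE[\psi]_q}(p):=\tfrac12t_*(p)\big(q\cdot\lambda_0(p)q-D\lambda_2(p)\big)\psi_q+\tfrac12t_*(p)^3\lambda_3(p)\,(|\psi|^2\psi)_q .
\end{equation}
By Plancherel's identity and \eqref{Lambda},
\begin{equation}\label{solv}
\langle V\alpha_*,\cE[\psi]_q\rangle=\GL(\psi)_q .
\end{equation}

\begin{prop}\label{prop}
Let $s\in\{0,1\}$ and $0\le m\lesssim1$. Suppose that $\alpha=h\,\psi\otimes\alpha_*+\xi$ is symmetric and
\[
\|\psi\|_{H^{2+s}}\le m,\qquad\|\xi\|_{\cH^s}\le h^3m,\qquad\|\xi\|_{\cH^2}\le hm .
\]
Then
\[
\big\|\alpha-F(\alpha)-A\xi-h^3\cE[\psi]\big\|_{\cH^{s-1}}\lesssim h^4m .
\]
\end{prop}

\begin{proof}
Write $\alpha-F(\alpha)=(1-K_\beta V)\alpha+N(\alpha)$. Note that $\|\alpha\|_{\cH^2}\lesssim hm$ and, by \eqref{interp}, $\|\xi\|_{\cH^1}\le h^2m$.

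\emph{The linear part.} By \eqref{Kdiff},
\[
\|(1-K_\beta V)\xi-A\xi\|_{\cH^{s-1}}\lesssim h\|\xi\|_{\cH^s}\le h^4m .
\]
Since $\hat\alpha_*=\frac12f_{\beta_c}(\cdot,0)\,t_*$, the $q$-th coefficient of $(1-K_\beta V)(h\psi\otimes\alpha_*)$ has Fourier transform
\[
\tfrac12h\,\psi_q\,t_*(p)\big(f_{\beta_c}(p,0)-f_\beta(p,hq)\big).
\]
By \eqref{Taylor}, this is $h^3$ times the first term of \eqref{E}, up to an error whose $\cH^{s-1}$ norm is $\lesssim h^4\|\psi\|_{H^{2+s}}$.

\emph{The nonlinear part.} We make three replacements in the formula \eqref{KN} for $N(\alpha)$. Each costs $O(h^4m)$ in $\cH^0$, and hence in $\cH^{s-1}$.

First, we replace $\widetilde G_n$ by $G_n^*$. By \eqref{Gtilde}, \eqref{Va} and \eqref{tri}, the error is $\lesssim\|\alpha\|_{\cH^1}^3\|\alpha\|_{\cH^2}\lesssim h^4m^4$.

Second, we replace $\alpha$ by $h\psi\otimes\alpha_*$ in the resulting cubic expression, one factor at a time. By \eqref{tri}, the error is $\lesssim(hm)^2\|\xi\|_{\cH^1}\le h^4m^3$. Now $\hat\sigma_q=h\psi_qt_*$. By \eqref{product}, the $q$-th coefficient of what remains has Fourier transform
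\[
h^3\sum_{q_1-q_2+q_3=q}\psi_{q_1}\overline{\psi_{q_2}}\psi_{q_3}\;T\sum_n
G_n(p_0)\overline{G_n(p_1)}G_n(p_2)\overline{G_n(p_3)}\prod_{j=1}^3t_*\big(\tfrac{p_{j-1}+p_j}2\big).
\]

Third, we replace the seven momenta in this formula by $p$, and $\beta$ by $\beta_c$, again one at a time. Each momentum differs from $p$ by a vector that is independent of $p$ and has length $\lesssim hQ$, where $Q=\jb{q_1}+\jb{q_2}+\jb{q_3}$. We use \eqref{G}, $t_*\in L^2\cap L^\infty$ and $\|t_*(\cdot+k)-t_*\|\le|k|\,\|\nabla t_*\|$. They show that the $n$-th term changes by $O(\jb n^{-4}hQ)$ in $L^2(dp)$. By \eqref{conv}, the total error is $\lesssim h^4\|\psi\|_{H^2}\|\psi\|_{H^1}^2\le h^4m^3$. By \eqref{l3}, the result is $h^3$ times the second term of \eqref{E}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

With $N=N(\alpha)$, the BdG equation reads
\begin{equation}\label{modes}
(1-K_\beta(hq)V)\alpha_q=-N_q\qquad\text{for all }q\in2\pi\Z^d .
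\end{equation}

\subsection{The a priori bound}
Lemma \ref{lem:gap} and the first bound in \eqref{Kdiff} give
\[
\min\{1,h^2q^2\}\|\alpha_q\|\le C\big(h^2\|\alpha_q\|+\|N_q\|\big).
\]
If $q^2\ge2C$ and $2Ch^2\le1$, the first term on the right can be absorbed, so that
\[
h^2q^2\|\alpha_q\|\le2C(1+h^2q^2)\|N_q\| .
\]
The modes with $q^2<2C$ are controlled by $\|\alpha\|_{\cH^0}$. By Lemma \ref{lem:N} and the hypothesis $\|\alpha\|_{\cH^1}\le Mh$,
\[
\|\alpha\|_{\cH^2}\lesssim\|\alpha\|_{\cH^0}+h^{-2}\|\alpha\|_{\cH^1}^3\lesssim\|\alpha\|_{\cH^1}.
\]
Together with \eqref{interp}, this proves
\begin{equation}\label{apriori}
\|\alpha\|_{\cH^2}\lesssim\|\alpha\|_{\cH^0}\le Mh .
\end{equation}

\subsection{Extracting the GL equation}
Using Lemma \ref{lem:A}, write $\alpha_q=h\psi_q\alpha_*+\xi_q$ with $\xi_q\in Y$. This defines $\psi$ and $\xi$, and
\begin{equation}\label{split}
h\|\psi\|_{H^2}+\|\xi\|_{\cH^2}\lesssim\|\alpha\|_{\cH^2}.
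\end{equation}
By \eqref{modes},
\[
A\xi_q=A\alpha_q=\big(K_\beta(hq)-K_{\beta_c}(0)\big)V\alpha_q-N_q .
\]
Lemmas \ref{lem:A} and \ref{lem:N}, with \eqref{Kdiff} and \eqref{apriori}, then give
\[
\|\xi\|_{\cH^0}\lesssim h^2\|\alpha\|_{\cH^2}+\|\alpha\|_{\cH^1}^3\lesssim h^2\|\alpha\|_{\cH^0}.
\]
For small $h$ it follows that $\|\alpha\|_{\cH^0}\lesssim h\|\psi\|_{L^2}$. Combining this with \eqref{apriori} and \eqref{split}, we arrive at
\[
\|\psi\|_{H^2}\lesssim\|\psi\|_{L^2}\lesssim1,\qquad
\|\xi\|_{\cH^0}\lesssim h^3\|\psi\|_{L^2},\qquad\|\xi\|_{\cH^2}\lesssim h\|\psi\|_{L^2}.
\]
By \eqref{interp}, $\|\xi\|_{\cH^1}\lesssim h^2\|\psi\|_{L^2}$. Moreover, Proposition \ref{prop} applies with $s=0$ and $m=C\|\psi\|_{L^2}$. Since $\alpha=F(\alpha)$, it gives
\[
\|A\xi+h^3\cE[\psi]\|_{\cH^{-1}}\lesssim h^4\|\psi\|_{L^2}.
\]
We take the inner product of each coefficient with $V\alpha_*$. This annihilates $A\xi_q\in Y$, and \eqref{solv} yields $\|\GL(\psi)\|_{H^{-1}}\lesssim h\|\psi\|_{L^2}$. \qed

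\section{Proof of Theorem \ref{thm2}}

Testing \eqref{GLeq} with $\psi$ and using $\Lambda_0>0$, $\Lambda_3>0$, we get $\|\nabla\psi\|_{L^2}^2+\|\psi\|_{L^4}^4\lesssim\|\psi\|_{L^2}^2$. Hence $\|\psi\|_{H^1}\lesssim\|\psi\|_{L^2}\lesssim1$. We use the equation twice more, first with $H^1\subset L^6$ and then with the fact that $H^2(\T^d)$ is an algebra. This gives $\|\psi\|_{H^4}\lesssim\|\psi\|_{L^2}$, and therefore $\|\cE[\psi]\|_{\cH^2}\lesssim\|\psi\|_{L^2}$.

Since $\GL(\psi)=0$, \eqref{solv} shows that $\cE[\psi]_q\in Y$ for every $q$. By Lemma \ref{lem:A} there is a symmetric $\eta$ with $A\eta=-\cE[\psi]$ and $\|\eta\|_{\cH^2}\lesssim\|\psi\|_{L^2}$. Put
\[
b:=h\,\psi\otimes\alpha_*+h^3\eta .
\]
Proposition \ref{prop}, with $s=1$ and $m=C\|\psi\|_{L^2}$, gives
\begin{equation}\label{b}
\|b-F(b)\|_{\cH^0}\lesssim h^4\|\psi\|_{L^2}.
\end{equation}
Let $(\gamma_\psi,\alpha_\psi)$ be the state \eqref{Gibbs} with $b$ in place of $\alpha$, so that $\alpha_\psi=F(b)$. By \eqref{Lip} and \eqref{b},
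\[
\|\alpha_\psi-F(\alpha_\psi)\|_{\cH^0}=\|F(b)-F(\alpha_\psi)\|_{\cH^0}\lesssim\|b-\alpha_\psi\|_{\cH^0}\lesssim h^4\|\psi\|_{L^2}.
\]
Finally, by Lemma \ref{lem:N},
\[
\|b-\alpha_\psi\|_{\cH^2}\lesssim\|b\|_{\cH^2}+h^{-2}\|b\|_{\cH^1}^3\lesssim h\|\psi\|_{L^2}.
\]
Interpolating with \eqref{b}, we get $\|b-\alpha_\psi\|_{\cH^1}\lesssim h^{5/2}\|\psi\|_{L^2}$. Since $\|b-h\psi\otimes\alpha_*\|_{\cH^1}\lesssim h^3\|\psi\|_{L^2}$, the proof is complete. \qed

\appendix
\section{Positivity on even functions is not enough}\label{app}

We justify Remark (b). The conclusion of Theorem \ref{thm1} implies $\|\alpha\|_{\cH^1}\lesssim\|\alpha\|_{\cH^0}$ for small $h$, and so does that of \cite[Theorem 1.1]{FHO}. The following example violates this bound. It exploits pairs of total momentum $2\sqrt\mu$, which also play a special role in \cite{Roos}.

\begin{prop}
Let $d=1$, $\mu=1$ and $D>0$. There is a $V$ satisfying (A2)--(A4), with \eqref{Tc} required only on $L^2_{\rm symm}$, that has the following property. Along a sequence $h\to0$, with $\beta$ as in (A5), equation \eqref{BdG} has nonzero solutions with $\|\alpha\|_{\cH^1}\le h$ and $\|\alpha\|_{\cH^1}/\|\alpha\|_{\cH^0}\to\infty$.
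\end{prop}

\begin{proof}
\emph{Step 1: the potential.} For a finite even measure $V\ge0$, let $e_1(k)\ge e_2(k)\ge\dots$ be the eigenvalues of $K_\beta(k)^{1/2}VK_\beta(k)^{1/2}$ in $L^2_{\rm symm}$. We look for $V$ and $\beta$ such that
\begin{equation}\label{order}
\max\{e_2(0),e_2(2)\}<e_1(0)<e_1(2).
\end{equation}
In this step, constants are independent of $L$ and $\beta$. Start with $V=\sum_{r\in S}|r|^{-1}\delta_r$, where $S=\{r\in\pi(\Z+\frac12):|r|\le L\}$. The nonzero $e_j(k)$ are the eigenvalues of the form
\[
Q_k(u)=\frac1{2\pi}\int f_\beta(p,k)|w(p)|^2dp,\qquad w(p)=\sum_{r\in S}|r|^{-1/2}u_r\cos(pr),
\]
on even $u\in\ell^2(S)$. The function $|w|$ is even and $2$-periodic, and $w(1)=0$. We have
\[
\int_0^1\frac{|w(p)|^2}{(1-p)^{2\theta}}\,dp\lesssim\sum_{r\in S}|r|^{2\theta-1}|u_r|^2 .
\]
For $\theta=0$ this is orthogonality, for $\theta=1$ it is Hardy's inequality and orthogonality, and for $\theta=\frac12$ it follows by interpolation. Since $f_\beta(p,0)\le|p^2-1|^{-1}$ and $f_\beta(p,2)\le p^{-2}$, there is a constant $C$ such that $Q_0\le C$ and the region $|p|>1$ contributes at most $C/2$ to $Q_2$.

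For $|p|\le1$, the mean value theorem gives $f_\beta(p,2)=\frac\beta2\cosh^{-2}(\beta y/2)$ with $|y-2|p||\le p^2$. So on this interval $f_\beta(p,2)\,dp\to\delta_0$ as $\beta\to\infty$. The limiting form $|w(0)|^2/2\pi$ has rank one and norm $\sum_{r\in S}(2\pi|r|)^{-1}$, which diverges with $L$. Fix $L$ so that this norm exceeds $4C$. Then $e_1(2)>4C-o(1)$ and $e_2(2)\le C/2+o(1)$ as $\beta\to\infty$.

Now add $\tau\delta_0$ to $V$, where $\tau\int f_\beta(p,0)\,dp/2\pi=2C$. At $k=0$ this is a rank one perturbation of norm $2C$, so $e_2(0)\le C$ and $2C\le e_1(0)\le3C$. At $k=2$ the perturbation is $o(1)$, because $\tau\to0$ while $\int f_\beta(p,2)\,dp$ stays bounded. Thus \eqref{order} holds for a large $\beta$, which we fix.

Since $f_\beta(\cdot,k)\in L^1$, mollifying $V$ changes the operators arbitrarily little in Hilbert--Schmidt norm. So \eqref{order} holds for a bounded, compactly supported, even $V\ge0$. Rescale it so that $e_1(0)=1$. By the Birman--Schwinger principle and the strict monotonicity of $f_\beta(p,0)$ in $\beta$, our $\beta$ is the critical value $\beta_c$ in $L^2_{\rm symm}$, and (A4) holds.

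\emph{Step 2: the solutions.} Consider $\alpha=e^{ik(x+y)/2}a(x-y)$, with $k=hq$ and $a$ real and even. Then $H(-2V\alpha)$ couples only the momenta $p\pm k/2$, and \eqref{BdG} becomes
\[
\hat a(p)=\frac{\rho(\beta(E+pk))+\rho(\beta(E-pk))}{2E}\,\widehat{Va}(p),\qquad
E^2=\big(p^2+\tfrac{k^2}4-1\big)^2+4\widehat{Va}(p)^2 .
\]
The right side is a compact continuous map of $(a,k,\beta)$ into the real even functions in $L^2$. Indeed, weak convergence of $a$ gives bounded pointwise convergence of $\widehat{Va}$, and the fraction is $O(\jb p^{-2})$, locally uniformly in $(k,\beta)$. The derivative at $a=0$ is $K_\beta(k)V$.

Fix $k_1>2$ with $e_1(k_1)<1$. For a large $q\in2\pi\mathbb N$, let $h$ run through $[2/q,k_1/q]$, with $\beta$ given by (A5). At neither endpoint is $1$ an eigenvalue of the derivative. The number of eigenvalues above $1$ is one at the left endpoint, by \eqref{order}, and zero at the right endpoint. The Leray--Schauder index of the solution $a=0$ is $-1$ raised to this number \cite[Ch.~2]{Deimling}, so it differs at the two endpoints. By homotopy invariance of the degree, for every sufficiently small $\varepsilon>0$ there is a solution with $\|a\|=\varepsilon$ for some $h$ in the interval. Choosing $\varepsilon\le2/(q\jb q)$, we get $\|\alpha\|_{\cH^1}=\jb q\|\alpha\|_{\cH^0}\le h$. It remains to let $q\to\infty$.
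\end{proof}

\end{document}
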